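\documentclass[12pt, a4paper]{amsart}
\usepackage{a4wide, amssymb, amsmath, amsthm, enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\KM}{{\rm K}^{\rm M}}
\newcommand{\CH}{{\rm CH}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{$R$-equivalence on norm varieties over splitting fields of the symbol}
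\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime. We show that every mod-$\ell$ symbol over a field of characteristic $0$ containing the $\ell$-th roots of unity has an $\ell$-generic splitting variety on which $R$-equivalence is trivial over every $\ell$-special field. It is obtained by inserting symmetric powers of order prime to $\ell$ into the construction of the standard norm variety. For symbols of length at most four it is the standard norm variety itself. In that case we also show that, over an $\ell$-special field, the norm variety is $q$-retract rational for all primes $q$ if and only if the symbol vanishes.
\end{abstract}

\maketitle

\section{Introduction}
\label{section introduction}

A Pfister quadric or a Severi-Brauer variety becomes rational over every field that splits the corresponding cohomology class. We study how much of this behaviour survives for the varieties used in the proof of the Bloch-Kato conjecture \cite{Rost}, \cite{SJ}, \cite{Voevodsky}. Since Pfister quadrics settle the question at the prime $2$, we fix an odd prime $\ell$ and a field $k$ of characteristic $0$ containing a primitive $\ell$-th root of unity $\zeta$.

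Let $X_\alpha$ be the standard norm variety of a symbol $\alpha = \{a_1, \ldots, a_n\} \in \KM_n(k)/\ell$. Over an algebraic closure of $k$, it was shown to be rationally connected by Asok \cite{Asok}, $\A^1$-connected by Balwe, Hogadi and Sawant \cite{BHS}, and retract rational by Schreieder \cite{Schreieder}. These results do not see the symbol, since all the $a_i$ become $\ell$-th powers. Over an arbitrary splitting field of $\alpha$, the variety $X_\alpha$ is a projective space if $n=2$, and is birational to the group $\SL_1$ of an algebra of degree $\ell$ if $n=3$ (see \cite{Nguyen}). For general $n$, the strongest result known to us is the theorem of Karpenko and Merkurjev \cite{KM} that the degree map on $\CH_0(X_\alpha) \otimes \Z_{(\ell)}$ is injective over every extension of $k$. Such a statement does not by itself produce rational curves; see \cite{FL} for the gap between $\CH_0$-triviality and $R$-triviality.

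Recall that a field is \emph{$\ell$-special} if the degree of each of its finite extensions is a power of $\ell$. A smooth projective variety $Y$ over $k$ is an \emph{$\ell$-generic splitting variety} of $\alpha$ if
\begin{equation}
\label{eq generic}
Y(K) \neq \emptyset \iff \alpha_K = 0
\end{equation}
for every $\ell$-special extension $K/k$. It is a \emph{generic splitting variety} if \eqref{eq generic} holds for all extensions. In general $X_\alpha$ is only known to be $\ell$-generic, so $\ell$-special fields are the natural setting for our question. Our main result says that over these fields a symbol can be split in only one way up to $R$-equivalence.

The standard norm variety is built from a Severi-Brauer variety by iterating an operation $X \mapsto N(X,a)$, recalled in Notation \ref{notation}. Given positive integers $m_2, \ldots, m_{n-1}$, let $Y_2$ be the Severi-Brauer variety of the cyclic algebra $(a_1,a_2)$ and put
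\begin{equation}
\label{eq construction}
Y_{j+1} := N(\Sym^{m_j} Y_j,\, a_{j+1}), \qquad Y_\alpha := Y_n,
\end{equation}
taking smooth projective models at each step. If all $m_j$ equal $1$, then $Y_\alpha = X_\alpha$.

\begin{introtheorem}
\label{intro thm: main}
Let $n \geq 2$ and $a_1, \ldots, a_n \in k^\times$. There are integers $m_2, \ldots, m_{n-1}$ prime to $\ell$, with $m_j = 1$ for $j \leq 3$, such that for every $\ell$-special extension $K/k$,
\[
Y_\alpha(K)/R =
\begin{cases}
\emptyset & \text{if } \alpha_K \neq 0,\\
\text{a single point} & \text{if } \alpha_K = 0.
\end{cases}
\]
In particular, for $n \leq 4$ this holds for the standard norm variety $X_\alpha$.
\end{introtheorem}

The variety $Y_\alpha$ is rational over $k(\sqrt[\ell]{a_1})$, for elementary reasons. Hence any two of its points over an arbitrary field become $R$-equivalent over extensions of coprime degrees. In particular, $Y_\alpha$ is universally $\CH_0$-trivial, with integer coefficients, as soon as it has a rational point (Corollary \ref{cor integral}).

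For $n=4$, the first length not covered by a single central simple algebra, we also obtain rational parametrizations. Following Merkurjev \cite{Merkurjev}, a variety $X$ is \emph{$q$-retract rational}, for a prime $q$, if there is a morphism from an open subset of an affine space to $X$ whose generic fiber has a closed point of degree prime to $q$.

\begin{introtheorem}
\label{intro thm: four}
Assume that $k$ is $\ell$-special and let $\alpha = \{a_1,a_2,a_3,a_4\}$. The following are equivalent:
\begin{enumerate}[label=$(\alph*)$]
\item $\alpha = 0$ in $\KM_4(k)/\ell$;
\item $X_\alpha$ is unirational over $k$;
\item $X_\alpha$ is $q$-retract rational over $k$ for every prime $q$.
\end{enumerate}
\end{introtheorem}

Our method also applies to symmetric powers of splitting varieties. These varieties usually have no rational point, in contrast with the situation of \cite[Theorem 3]{BHS}. The following is an analogue, for symbols of any length, of results of Krashen-Saltman \cite{Krashen-Saltman} and Koll\'ar \cite{Kollar-SB} on Severi-Brauer varieties.

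\begin{introtheorem}
\label{intro thm: symmetric}
Every symbol $\alpha \in \KM_n(k)/\ell$ with $n \geq 2$ has an $\ell$-generic splitting variety $W$ with the following property. For every $d \geq 1$, a smooth projective model of $\Sym^d W$ has at most one $R$-equivalence class over each $\ell$-special extension of $k$. For $n \leq 3$ one can take $W = X_\alpha$.
\end{introtheorem}

The proof of Theorem \ref{intro thm: main} has two ingredients. Write $\alpha = \{\beta, a\}$. A point of the norm variety consists of an algebra $E$ of degree $\ell$, an element of $E$ of norm $a$, and an $E$-point of a splitting variety of $\beta$. The first ingredient is that any two splitting fields of $\beta$ of degree $\ell$ lie in one cyclic algebra $A$ whose class divides $\beta$ (Corollary \ref{cor common algebra}). We extract this from Rost's chain lemma. The two elements of norm $a$ can then be joined by a rational curve in $A$ along which the reduced norm is constant, and this gives a one-parameter family of splitting fields of $\beta$.

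The difficulty is that the function field of this family is not $\ell$-special. Over it, the splitting variety of $\beta$ is only known to have a point of some degree $m$ prime to $\ell$. The second ingredient is that a symmetric power of order $m$ turns such a point into a rational one, without creating new $R$-equivalence classes over $\ell$-special fields (Proposition \ref{prop symmetric}). A generic point criterion, proved in Section \ref{section criterion}, shows that one value of $m$ serves for all fields and all pairs of points.

Two questions remain open. We do not prove that one can take all $m_j = 1$ when $n \geq 5$, so our varieties then need not have the minimal dimension $\ell^{n-1}-1$; see Remark \ref{remark standard}. Nor do we prove that $Y_\alpha$ is $\A^1$-connected over splitting fields of $\alpha$, which would require $R$-triviality over all extensions. By \cite[Theorem 1.6]{FL}, this is not a formal consequence even of Theorem \ref{intro thm: four}$(c)$.

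\subsection*{Conventions and notation}
Varieties are geometrically integral and quasi-projective. A \emph{model} of a variety is a smooth projective variety birational to it. A field \emph{splits} a symbol if the symbol vanishes in its Milnor $K$-theory modulo $\ell$. We write $(x,y)$ for the cyclic algebra of degree $\ell$ defined by $x$, $y$ and $\zeta$; it has the same splitting fields as $\{x,y\}$.

An \emph{$\ell$-special closure} of a field is the fixed field of a Sylow $\ell$-subgroup of its absolute Galois group. A nonzero symbol stays nonzero over it. Finite extensions of $\ell$-special fields are $\ell$-special. For every prime $q$, a $q$-special field $K$ is \emph{large} \cite{CT}, \cite{Jarden}: if a smooth connected $K$-scheme of finite type has a $K$-point, then its $K$-points are dense.

\section{Criteria for \texorpdfstring{$R$}{R}-triviality over \texorpdfstring{$\ell$}{l}-special fields}
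\label{section criterion}

For a smooth projective variety $X$ over a field $K$ of characteristic $0$, the set $X(K)/R$ is a stable birational invariant; more precisely, birational morphisms induce bijections \cite[Proposition 10]{CTS}. Let $V$ be a smooth variety over $k$ with a smooth projective compactification $\overline V$. For $x, y \in V(K)$ we write $x \sim y$ if $x$ and $y$ are $R$-equivalent in $\overline V(K)$. This does not depend on $\overline V$. It is preserved by morphisms of smooth varieties, because these extend to suitable compactifications.

\begin{definition}
A variety over $k$ is \emph{$R$-trivial at $\ell$} if, for a model $X$ of it, the set $X(K)/R$ has at most one element for every $\ell$-special extension $K/k$.
\end{definition}

Note that no rational point is required to exist.

\begin{lemma}
\label{lemma specialization}
Let $V$ be a smooth variety over $k$, let $\Omega$ be an $\ell$-special closure of $k(V)$ and let $\eta \in V(\Omega)$ be the generic point. Let $K/k$ be $\ell$-special and let $v \in V(K)$.
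\begin{enumerate}[label=$(\alph*)$]
\item If $g, h: V \to T$ are morphisms to a smooth variety and $g(\eta) \sim h(\eta)$, then $g(v) \sim h(v)$.
\item If $T \to V$ is proper and $\eta$ lifts to $T(\Omega)$, then $v$ lifts to $T(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose local parameters of $V_K$ at $v$ and send them to elements of $tK[[t]]$ that are algebraically independent over $K$. This gives a $K[[t]]$-point of $V$ which reduces to $v$ and induces an embedding $k(V) \subset K((t))$.

Let $K'$ be the union of the fields $K((t^{1/r}))$ for $r$ prime to $\ell$. It is henselian with residue field $K$ and value group $\Z_{(\ell)}$, so it is $\ell$-special. If $F/k(V)$ is finite of degree prime to $\ell$, then $F \otimes_{k(V)} K'$ has a factor equal to $K'$. By compactness, $\Omega$ embeds in $K'$ over $k(V)$.

The chain of rational curves in $(a)$, or the lift in $(b)$, is therefore defined over some $K((t^{1/r}))$. Now $(b)$ follows from the valuative criterion of properness. Part $(a)$ follows from the specialization of $R$-equivalence on proper schemes over a discrete valuation ring (see \cite{Kollar-specialization} or \cite[Lemma 2.8]{FL}), applied to $\overline T$ over $K[[t^{1/r}]]$.
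\end{proof}

The first part of the next statement is the $\ell$-special counterpart of the generic point criteria in \cite[Corollary 2.4]{BHS} and \cite[Theorem 8.5.1]{Kahn-Sujatha}.

\begin{corollary}
\label{cor criterion}
Let $V$ be a smooth variety over $k$.
\begin{enumerate}[label=$(\alph*)$]
\item If $x \sim y$ for all $\ell$-special $K/k$ and all $x,y \in V(K)$, then $V$ is $R$-trivial at $\ell$.
\item If $V' \dashrightarrow V$ is dominant of finite degree prime to $\ell$ and $V'$ is $R$-trivial at $\ell$, then so is $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(a)$, apply Lemma \ref{lemma specialization}$(a)$ to the two projections $\overline V \times \overline V \to \overline V$. For $(b)$, choose a model $X'$ of $V'$ with a morphism to $\overline V$. By Lemma \ref{lemma specialization}$(b)$, the map $X'(K) \to \overline V(K)$ is onto for every $\ell$-special $K$.
\end{proof}

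\section{Symmetric powers of splitting varieties}
\label{section symmetric}

\subsection{Symmetric powers as Weil restrictions}

We avoid the singularities of symmetric powers by labelling the points with distinct scalars.

\begin{notation}
\label{notation}
Let $U_d \subset \A^d$ be the variety of monic separable polynomials of degree $d$. For $f \in U_d(K)$, put $E_f := K[t]/(f)$. For a smooth projective variety $X$ of positive dimension, let $X^{[d]} \to U_d$ be the Weil restriction of $X$ along the universal \'etale cover of degree $d$ of $U_d$. Thus
\[
X^{[d]}(K) = \{(f,x) \mid f \in U_d(K),\ x \in X(E_f)\}.
\]
The morphism $X^{[d]} \to U_d$ is smooth and projective, and its geometric fibers are $X^d$. Equivalently, $X^{[d]}$ is the quotient by $S_d$ of $X^d \times \{(e_i) \in \A^d \mid e_i \neq e_j \text{ for } i \neq j\}$. It is therefore birational to a vector bundle over an open subset of $\Sym^d X$, and so stably birational to $\Sym^d X$.

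For $a \in k^\times$, let $U_{\ell,a} \subset U_\ell$ be given by $f(0) = -a$, that is, by $e_1 \cdots e_\ell = a$. It is a dense open subset of $\A^{\ell-1}$. Let $X^{[\ell]}_a$ be its preimage in $X^{[\ell]}$, and let $N(X,a)$ be a model of $X^{[\ell]}_a$. The description as a quotient shows that this is the variety of \cite[\S 2]{SJ}, denoted by $N(X,a,\ell)$ in \cite{BHS}.
\end{notation}

Weil restriction preserves open immersions, products and affine spaces. Looking at generic fibers over $U_d$ and $U_{\ell,a}$, we see that the stable birational types of $X^{[d]}$ and $X^{[\ell]}_a$ depend only on that of $X$. We also see that both are rational if $X$ is.

\begin{lemma}
\label{lemma fiber}
Suppose that $X$ is $R$-trivial at $\ell$ and that $K/k$ is $\ell$-special. Then any two $K$-points of $X^{[d]}$ over the same $f \in U_d(K)$ are $R$-equivalent inside the fiber over $f$.
\end{lemma}

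\begin{proof}
The fiber is the product of the Weil restrictions $R_{E/K}(X_E)$, where $E$ runs over the factors of $E_f$. Each $E$ is $\ell$-special, and a morphism $\P^1_E \to X_E$ is the same as a morphism $\P^1_K \to R_{E/K}(X_E)$.
\end{proof}

\begin{proposition}
\label{prop symmetric}
Let $X$ be a smooth projective variety of positive dimension that is $R$-trivial at $\ell$, and let $m \geq 1$. Assume that $m$ is prime to $\ell$, or that $X$ has a point over every $\ell$-special extension of $k$.
\begin{enumerate}[label=$(\alph*)$]
\item For $\ell$-special $K/k$, we have $X^{[m]}(K) \neq \emptyset$ if and only if $X(K) \neq \emptyset$.
\item $X^{[m]}$ is $R$-trivial at $\ell$.
\item If $F/k$ is any extension and $X_F$ has an effective zero-cycle of degree $m$, then $X^{[m]}(F) \neq \emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
A point $x_0 \in X(K)$ defines a section $f \mapsto (f,x_0)$ of $X^{[m]} \to U_m$ over $K$. A polynomial of degree prime to $\ell$ over an $\ell$-special field has a root. These two remarks give $(a)$.

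Let $(f,x)$ and $(f',x')$ be $K$-points with $K$ $\ell$-special, and choose $x_0 \in X(K)$. By Lemma \ref{lemma fiber}, and because $U_m$ is open in an affine space,
\[
(f,x) \sim (f,x_0) \sim (f',x_0) \sim (f',x').
\]
Corollary \ref{cor criterion}$(a)$ gives $(b)$.

Finally, an effective zero-cycle $\sum n_i x_i$ of degree $m$ gives a point of $X$ over the \'etale algebra $\prod F(x_i)^{n_i}$. Since $F$ is infinite, this algebra has the form $E_f$ with $f \in U_m(F)$.
\end{proof}

\subsection{Splitting fields of degree \texorpdfstring{$\ell$}{l}}

An \emph{$\ell$-form} on a line bundle $J$ is a homomorphism $\gamma: J^{\otimes \ell} \to \mathcal O$. At a field-valued point $s$ where it does not vanish, it has a value $\gamma(s)$, well defined up to $\ell$-th powers. We use Rost's chain lemma in the following form; see \cite[Theorem 0.1]{HW} and \cite[5.1]{SJ}.

\begin{theorem}[Rost]
\label{theorem chain}
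Let $F/k$ be $\ell$-special and let $\beta = \{b_1, \ldots, b_r\} \in \KM_r(F)/\ell$ be nonzero, with $r \geq 3$. There are a smooth projective cellular, hence rational, variety $S$ over $F$ and line bundles $J_i, J_i'$ on $S$ with nonzero $\ell$-forms $\gamma_i, \gamma_i'$, for $1 \leq i \leq r-1$, such that:
\begin{enumerate}[label=$(\arabic*)$]
\item $\dim S = \ell^r - \ell$, and $\deg c_1(J_1)^{\dim S}$ is prime to $\ell$;
\item over $F(S)$ we have $\beta = \{b_1, \ldots, b_{r-2}, \gamma_{r-1}, \gamma'_{r-1}\}$ and, for $2 \leq i < r$,
\[
\{b_1, \ldots, b_{i-1}, \gamma_i\} = \{b_1, \ldots, b_{i-2}, \gamma_{i-1}, \gamma'_{i-1}\};
\]
\item the residue field of any point at which some $\gamma_i$ or $\gamma_i'$ vanishes splits $\beta$.
\end{enumerate}
\end{theorem}

Let $S^\circ \subset S$ be the open subset where none of the forms vanishes. As $S$ is smooth, the identities in $(2)$ specialize to every field-valued point $s$ of $S^\circ$. They give
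\begin{equation}
\label{eq chain}
\beta = \{b_1, \gamma_2(s), \gamma_2'(s), \ldots, \gamma'_{r-1}(s)\}, \qquad \{b_1, \gamma_2(s)\} = \{\gamma_1(s), \gamma_1'(s)\}.
\end{equation}

The next proposition is essentially contained in Rost's work; compare \cite[\S 5]{SJ}. We include a proof because we need the point $s$ itself, and not only the resulting presentation of $\beta$. The congruence in the proof is Rost's degree formula for $\mu_\ell$-torsors \cite[\S 3]{SJ}.

\begin{proposition}
\label{prop slot}
In the situation of Theorem \ref{theorem chain}, let $K/F$ be $\ell$-special with $\beta_K \neq 0$, and let $E/K$ be a field extension of degree $\ell$ that splits $\beta$. Then there is $s \in S^\circ(K)$ with $E \cong K(\sqrt[\ell]{\gamma_1(s)})$. In particular, $E$ splits the algebra $(b_1, \gamma_2(s))$.
\end{proposition}

\begin{proof}
Let $X$ be an $\ell$-generic splitting variety of $\beta$ of dimension $\ell^{r-1}-1$, for instance the standard norm variety \cite[\S 2]{SJ}. The group $\Z/\ell$ permutes the factors of $X^\ell$ cyclically and acts freely outside the diagonal $X$. The quotient $C := (X^\ell \setminus X)/(\Z/\ell)$ is smooth of dimension $D := \ell^r - \ell$. By Kummer theory, the torsor $X^\ell \setminus X \to C$ is given by a line bundle $M$ with a nowhere vanishing $\ell$-form $\varphi$.

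Choose a smooth projective compactification $\overline C$ of $C$ that maps to $X^\ell/(\Z/\ell)$. Points of $\overline C \setminus C$ map to the image of the diagonal, which is isomorphic to $X$. So their residue fields split $\beta$. Extend $M$ to $\overline C$, twisting it by a boundary divisor so that $\varphi$ extends as well.

Let $\Omega$ be an $\ell$-special closure of $F(S)$. Since $S$ is rational, $\beta_\Omega \neq 0$, and so $X(\Omega) = \emptyset$. By \eqref{eq chain}, the $\ell$-special field $\Omega(\sqrt[\ell]{\gamma_1})$ splits $\beta$, so $X$ has a point over it. The $\ell$ conjugates of this point define an $\Omega$-point of $C$ at which the torsor is the Kummer torsor of $\gamma_1$. These data descend to a finite subextension of $\Omega/F(S)$. We obtain a smooth projective integral scheme $S'$ with morphisms
\[
S \xleftarrow{\ p\ } S' \xrightarrow{\ g\ } \overline C,
\]
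where $p$ is generically finite of degree prime to $\ell$, and an isomorphism $\theta: p^*J_1 \to g^*M$ at the generic point of $S'$ that identifies $p^*\gamma_1$ with $g^*\varphi$.

Let $B \subset S'$ be the union of the zero loci of $p^*\gamma_1$ and $g^*\varphi$. Since
\[
\ell \cdot \Div(\theta) = \Div(p^*\gamma_1) - \Div(g^*\varphi),
\]
the map $\theta$ is an isomorphism of line bundles with forms outside $B$. The residue field of every point of $B$ splits $\beta$. Hence $B(F) = \emptyset$, and all closed points of $B$ have degree divisible by $\ell$. The class $c_1(p^*J_1)^D - c_1(g^*M)^D$ is represented by a zero-cycle on $B$. Therefore
\[
\deg (p) \cdot \deg c_1(J_1)^D \equiv \deg (g) \cdot \deg c_1(M)^D \pmod \ell,
\]
where $\deg (g) = 0$ if $g$ is not dominant. The left side is prime to $\ell$, and thus so is $\deg(g)$.

Now let $E/K$ be as in the statement. We have $X(E) \neq \emptyset$ and $X(K) = \emptyset$, and $E/K$ is cyclic because $K$ is $\ell$-special. As above, we get $c \in C(K)$ with $E \cong K(\sqrt[\ell]{\varphi(c)})$. By Lemma \ref{lemma specialization}$(b)$, the point $c$ lifts to some $s' \in S'(K)$. Since $\beta_K \neq 0$, the point $s'$ is not in $B$, and $s := p(s')$ lies in $S^\circ$. So $\gamma_1(s)$ and $\varphi(c)$ agree up to $\ell$-th powers. The last assertion follows from \eqref{eq chain}.
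\end{proof}

The point for us is that $b_1$ is left untouched in \eqref{eq chain}, so that the proposition can be applied twice.

\begin{corollary}
\label{cor common algebra}
Let $F/k$ be $\ell$-special and let $\beta \in \KM_r(F)/\ell$ be a nonzero symbol, with $r \geq 2$. Let $E_1, E_2$ be splitting fields of $\beta$ of degree $\ell$ over $F$. Then $E_1$ and $E_2$ embed in a cyclic division algebra $A$ of degree $\ell$ over $F$ such that every splitting field of $A$ splits $\beta$.
\end{corollary}

\begin{proof}
If $r = 2$, take the algebra of $\beta$. Let $r \geq 3$. By Proposition \ref{prop slot} and \eqref{eq chain}, we may write $\beta = \{b_1, \ldots, b_r\}$ with $E_1 \cong F(\sqrt[\ell]{b_1})$. Apply Theorem \ref{theorem chain} to this presentation, and Proposition \ref{prop slot} to $E_2$. The algebra $A := (b_1, \gamma_2(s))$ is split by $E_1$ and $E_2$, so it contains both. Its symbol divides $\beta$ by \eqref{eq chain}. In particular $A$ is not split, and is therefore a division algebra.
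\end{proof}

\subsection{\texorpdfstring{$R$}{R}-equivalence on symmetric powers of order \texorpdfstring{$\ell$}{l}}

We use Wang's theorem \cite{Wang}: in a central simple algebra of prime degree over an infinite field, every element of reduced norm $1$ is a product of commutators.

\begin{theorem}
\label{theorem step}
Let $\beta \in \KM_r(k)/\ell$ be a symbol with $r \geq 2$, and let $a \in k^\times$. Let $Y$ be an $\ell$-generic splitting variety of $\beta$ of positive dimension that is $R$-trivial at $\ell$. Let $W$ be a model of $\Sym^m Y$, where $m$ is prime to $\ell$. If $m$ is sufficiently large, then $W^{[\ell]}_a$ and $W^{[\ell]}$ are $R$-trivial at $\ell$. If $Y$ is a generic splitting variety of $\beta$, this also holds for $m = 1$.
\end{theorem}

\begin{proof}
We treat $W^{[\ell]}_a$ first. The assertion depends only on the stable birational type of $W$, so we may take $W$ to be a smooth projective compactification of $Y^{[m]}$. By Proposition \ref{prop symmetric} and the largeness of $\ell$-special fields, $W$ is an $\ell$-generic splitting variety of $\beta$ that is $R$-trivial at $\ell$. A choice of $f_0 \in U_m(k)$ gives a morphism $Y \to W$, $y \mapsto (f_0,y)$. It induces a morphism
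\[
\iota: Y^{[\ell]}_a \to W^{[\ell]}_a
\]
over $U_{\ell,a}$.

Let $\Omega$ be an $\ell$-special closure of the function field of $Y^{[\ell]}_a \times Y^{[\ell]}_a$. Let $(f_1,y_1)$ and $(f_2,y_2)$ in $Y^{[\ell]}_a(\Omega)$ be the two components of the generic point. These data do not depend on $m$. We claim that
\begin{equation}
\label{eq claim}
\iota(f_1,y_1) \sim \iota(f_2,y_2)
\end{equation}
for the values of $m$ in the statement. By Lemma \ref{lemma fiber}, applied to $W$, it is enough to join some point over $f_1$ to some point over $f_2$ by a rational curve in $W^{[\ell]}_a$ defined over $\Omega$.

If $\beta_\Omega = 0$, then $W(\Omega) \neq \emptyset$. So $W^{[\ell]}_a \to U_{\ell,a}$ has a section over $\Omega$, and we restrict it to the line through $f_1$ and $f_2$.

Suppose that $\beta_\Omega \neq 0$. Then $Y(\Omega) = \emptyset$, so $f_i$ has no root in $\Omega$. Thus $E_{f_i}$ is a field of degree $\ell$ that splits $\beta$. Let $A$ be a division algebra over $\Omega$ containing $E_{f_1}$ and $E_{f_2}$, as in Corollary \ref{cor common algebra}. Let $w_i \in A$ be the image of $t \in E_{f_i}$. Its reduced characteristic polynomial is $f_i$, so $\Nrd(w_i) = a$. By Wang's theorem we can write $w_1^{-1}w_2 = \prod_j [g_j,h_j]$ with $g_j, h_j \in A^\times$. For a variable $u$, put
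\[
w(u) := w_1 \prod_j \,[\,1-u+u g_j,\ h_j\,] \ \in\ A \otimes_\Omega \Omega(u).
\]
Then $w(0) = w_1$, $w(1) = w_2$ and $\Nrd (w(u)) = a$. The reduced characteristic polynomial of $w(u)$ defines a morphism $f: O \to U_{\ell,a}$, where $O \subset \A^1_\Omega$ is an open subset containing $0$ and $1$. It sends $0$ to $f_1$ and $1$ to $f_2$.

The algebra attached to $f$ at the generic point of $O$ is $E := \Omega(u)[w(u)]$, a maximal subfield of the division algebra $A \otimes \Omega(u)$. It splits $A$, and hence it splits $\beta$. Since $Y$ is $\ell$-generic, $Y_E$ has a closed point of some degree $m_0$ prime to $\ell$. It also has an effective zero-cycle of degree $\ell$, coming from $y_1$. So it has an effective zero-cycle of every degree $m \geq \ell m_0$. For such $m$, Proposition \ref{prop symmetric}$(c)$ gives $W(E) \neq \emptyset$. If $Y$ is a generic splitting variety, then $W(E) \neq \emptyset$ also for $m=1$.

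A point of $W(E)$ is a lift of $f$ to $W^{[\ell]}_a$ at the generic point of $O$. As $W^{[\ell]}_a \to U_{\ell,a}$ is proper, this lift extends over $O$. It is the required curve, and \eqref{eq claim} is proved.

Now let $K/k$ be any $\ell$-special extension. By \eqref{eq claim} and Lemma \ref{lemma specialization}$(a)$, any two points of $\iota(Y^{[\ell]}_a(K))$ are equivalent. Let $(h,z) \in W^{[\ell]}_a(K)$. The factors of $E_h$ are $\ell$-special and split $\beta$, so there is $y \in Y(E_h)$. By Lemma \ref{lemma fiber}, $(h,z) \sim \iota(h,y)$. Hence any two points of $W^{[\ell]}_a(K)$ are equivalent, and Corollary \ref{cor criterion}$(a)$ applies.

For $W^{[\ell]}$ the proof is the same, with $U_\ell$ in place of $U_{\ell,a}$ and with $w(u) := (1-u)w_1 + uw_2$.
\end{proof}

\section{\texorpdfstring{$R$}{R}-equivalence on norm varieties}
\label{section norm varieties}

We first recall two properties of the standard norm varieties.

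The variety $X_\alpha$ is an $\ell$-generic splitting variety of $\alpha$ \cite[\S 2]{SJ}. This is usually stated for $\alpha \neq 0$, and the general case follows. Indeed, the elements $a_i' := a_i t_i^\ell$ of $k(t_1, \ldots, t_n)$ are algebraically independent over $\Q(\zeta)$, so they define a nonzero symbol $\alpha'$ over $\Q(\zeta)(a_1', \ldots, a_n')$. Over $k(t_1, \ldots, t_n)$ we have $\alpha' = \alpha$, and rescaling shows that $X_{\alpha'}$ and $X_\alpha$ are birational. One then specializes the $t_i$, using Lemma \ref{lemma specialization}$(b)$.

For $n \leq 3$, the variety $X_\alpha$ is a generic splitting variety. This is classical for $n=2$. For $n = 3$, let $A = (a_1,a_2)$. Then $X_\alpha$ is birational to the $\SL_1(A)$-torsor
\begin{equation}
\label{eq torsor}
\{w \in A \mid \Nrd(w) = a_3\},
\end{equation}
by the map sending $w$ to its eigenvalues and eigenlines (see \cite{Nguyen}). By \cite[Theorem 12.2]{MS}, this torsor has a point over every splitting field of $\alpha$.

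\begin{lemma}
\label{lemma generic}
Let $\alpha = \{\beta, a\}$, where $\beta$ has length at least $2$. If $W$ is an $\ell$-generic splitting variety of $\beta$ of positive dimension, then $N(W,a)$ is an $\ell$-generic splitting variety of $\alpha$.
\end{lemma}

\begin{proof}
Let $K/k$ be $\ell$-special. By largeness, $N(W,a)$ has a $K$-point if and only if $W^{[\ell]}_a$ has one. This happens if and only if there is $f \in U_{\ell,a}(K)$ such that every factor of $E_f$ splits $\beta$. The last condition does not involve $W$, and for $W = X_\beta$ it is equivalent to $\alpha_K = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro thm: main}]
We choose the $m_j$ successively so that each $Y_j$ in \eqref{eq construction} is an $\ell$-generic splitting variety of $\{a_1, \ldots, a_j\}$ and is $R$-trivial at $\ell$. The Severi-Brauer variety $Y_2$ has both properties. Suppose that $Y_j$ has them. Choose $m_j$ prime to $\ell$ as in Theorem \ref{theorem step}, with $a = a_{j+1}$. For $j \leq 3$, the variety $Y_j$ is a generic splitting variety, and we take $m_j = 1$. Then $Y_{j+1}$ is $R$-trivial at $\ell$. It is $\ell$-generic by Proposition \ref{prop symmetric}$(a)$ and Lemma \ref{lemma generic}.
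\end{proof}

\begin{remark}
\label{remark standard}
The integer $m_j$ is needed only to obtain a rational point over the field $E$ in the proof of Theorem \ref{theorem step}, which is the function field of a curve over an $\ell$-special field. Thus Theorem \ref{intro thm: main} would hold for $X_\alpha$ itself, for every $n$, if the standard norm varieties satisfied \eqref{eq generic} over such function fields. We do not know whether they do.
\end{remark}

\begin{corollary}
\label{cor integral}
Let $Y_\alpha$ be as in Theorem \ref{intro thm: main} and let $F/k$ be any extension. Any two points of $Y_\alpha(F)$ become $R$-equivalent over an extension of degree prime to $\ell$, and also over an extension of degree dividing $\ell$. If $Y_\alpha(F) \neq \emptyset$, then $(Y_\alpha)_F$ is universally $\CH_0$-trivial.
\end{corollary}

\begin{proof}
The first extension is obtained by applying Theorem \ref{intro thm: main} to an $\ell$-special closure of $F$. Over $F(\sqrt[\ell]{a_1})$ the variety $Y_2$ is rational. Rationality is preserved by symmetric powers \cite{Mattuck} and by $N(-,a)$, so $Y_\alpha$ is rational over this field. This gives the second extension.

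By taking norms, any two rational points of $Y_\alpha$ over any field are rationally equivalent. Let $y_0 \in Y_\alpha(F)$, let $F'/F$ be an extension and let $y$ be a closed point of $(Y_\alpha)_{F'}$. Comparing $y$ and $y_0$ over $F'(y)$ and pushing forward, we get $[y] = \deg(y)\,[y_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro thm: symmetric}]
Apply Theorem \ref{theorem step} to the symbol $\alpha$ and the variety $Y_\alpha$, with $m = 1$ if $n \leq 3$. We obtain an $\ell$-generic splitting variety $W$ of $\alpha$ such that $W$ and $\Sym^\ell W$ are $R$-trivial at $\ell$. Proposition \ref{prop symmetric} settles the case where $d$ is prime to $\ell$.

Let $d = e\ell$ and let $Z$ be a model of $\Sym^\ell W$. For every $\ell$-special $K/k$, the factors of $K[t]/(t^\ell - a_1)$ split $\alpha$. So $W^{[\ell]}$, and hence $Z$, has a $K$-point. By Proposition \ref{prop symmetric}, $\Sym^e Z$ is $R$-trivial at $\ell$. The natural map $\Sym^e Z \dashrightarrow \Sym^d W$ has degree $(e\ell)!/(e!\,(\ell!)^e)$, which is prime to $\ell$. We conclude by Corollary \ref{cor criterion}$(b)$.
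\end{proof}

We turn to symbols of length four. We need three standard facts on retract rationality.

\begin{lemma}
\label{lemma retract}
Over a field of characteristic $0$, the following varieties are retract rational:
\begin{enumerate}[label=$(\alph*)$]
\item the group $\SL_1(A)$, for a central simple algebra $A$ of degree $\ell$;
\item a Weil restriction of a retract rational variety along a finite extension;
\item a variety $Z'$ with a dominant morphism to a retract rational variety $Z$ whose generic fiber is retract rational.
\end{enumerate}
\end{lemma}

\begin{proof}
By Wang's theorem, the generic point of $\SL_1(A)$ is a product of $c$ commutators for some $c$. So the corresponding morphism $(A^\times)^{2c} \to \SL_1(A)$ has a rational section, which proves $(a)$. Part $(b)$ follows by applying Weil restriction to a retraction. In $(c)$, a dense open subset of $Z'$ is a retract, over $Z$, of an open subset of $Z \times \A^N$. After shrinking $Z$, we compose with a retraction onto $Z$ from an open subset of an affine space.
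\end{proof}

\begin{proof}[Proof of Theorem \ref{intro thm: four}]
Clearly $(c)$ implies $(b)$. If $(b)$ holds, then $X_\alpha(k) \neq \emptyset$, which gives $(a)$.

Assume $(a)$. Put $\beta = \{a_1,a_2,a_3\}$, $a = a_4$ and $V = (X_\beta)^{[\ell]}_a$, so that $X_\alpha$ is a model of $V$. By \eqref{eq torsor} and Lemma \ref{lemma retract}$(a)$, the variety $X_\beta$ is retract rational over every splitting field of $\beta$. If $\beta = 0$, then $V$ is retract rational by Lemma \ref{lemma retract}$(b)$ and $(c)$. So assume that $\beta \neq 0$.

As $\alpha = 0$, we have $V(k) \neq \emptyset$. So there is a splitting field $E_0$ of $\beta$ of degree $\ell$ from which $a$ is a norm. By Proposition \ref{prop slot} and \eqref{eq chain}, we can write $\beta = \{b_1,b_2,b_3\}$ with $E_0 = k(\sqrt[\ell]{b_1})$. Let $S$ be the variety attached to this presentation by Theorem \ref{theorem chain}. On $S^\circ$ consider the cyclic Azumaya algebra
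\[
\mathcal A := (b_1, \gamma_2) = \bigoplus_{i=0}^{\ell-1} E_0 \otimes_k J_2^{\otimes i}.
\]
Let $Z$ be the variety of pairs $(s,w)$, where $s \in S^\circ$ and $w \in \mathcal A_s$ has reduced norm $a$ and separable reduced characteristic polynomial. This polynomial defines a morphism $Z \to U_{\ell,a}$. Put
\[
Z' := Z \times_{U_{\ell,a}} V.
\]
The morphisms $Z' \to Z \to S^\circ$ are smooth with geometrically integral fibers, so $Z'$ is a smooth variety.

We claim that $Z'$ is retract rational. The generic fiber of $Z \to S^\circ$ is open in a torsor under $\SL_1(\mathcal A_{k(S)})$. This torsor is trivial, because $\mathcal A$ contains $E_0$ and $a$ is a norm from $E_0$. As $S$ is rational, $Z$ is retract rational by Lemma \ref{lemma retract}. In particular, $\beta_{k(Z)} \neq 0$, so $\mathcal A_{k(Z)}$ is a division algebra by \eqref{eq chain}. The generic fiber of $Z' \to Z$ is the Weil restriction of $X_\beta$ along the maximal subfield $k(Z)[w]$ of this algebra. That field splits $\beta$, again by \eqref{eq chain}. The claim follows from Lemma \ref{lemma retract}.

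Let $q$ be a prime, let $\Omega$ be a $q$-special closure of $k(V)$ and let $(f,x) \in V(\Omega)$ be the generic point. We show that it lifts to $Z'(\Omega)$. For this we need $s \in S^\circ(\Omega)$ and an embedding $E_f \to \mathcal A_s$; the image of $t$ is then the required element $w$.

If $q \neq \ell$, then $E_0$ embeds in $\Omega$. So $\mathcal A_s$ is split for any $s \in S^\circ(k)$, and $E_f$ embeds in it. Let $q = \ell$. Since $V$ is smooth and has a $k$-point, $\beta$ is nonzero over $k(V)$, and hence over $\Omega$. Then $E_f$ is a field of degree $\ell$ that splits $\beta$. Proposition \ref{prop slot} gives $s \in S^\circ(\Omega)$ such that $E_f$ splits $\mathcal A_s$, and so embeds in it.

Thus the generic fiber of $Z' \to V$ has an $\Omega$-point. This fiber is smooth and irreducible, and $\Omega$ is large, so each of its nonempty open subsets has an $\Omega$-point. Choose a dense open subset $Z'_0 \subset Z'$ whose identity map factors through an open subset $O$ of an affine space. The generic point of $V$ lifts to $Z_0'(\Omega)$, and hence to $O(\Omega)$. So the generic fiber of $O \to Z'_0 \to V$ has a closed point of degree prime to $q$. This proves $(c)$.
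\end{proof}

\end{document}
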